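\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pt}{{\cal PT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf Stable $\pt$-symmetric vortices \\ in the infinite nonlinear square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete nonlinear Schr\"odinger equation on the infinite square lattice is considered with localized $\pt$-symmetric gain and loss, in the limit of weak coupling. The vortices previously constructed for this model occupy one lattice cell and are all unstable. We prove a stability criterion that covers the entire spectrum, including the continuous bands, and use it to obtain linearly stable vortices. With checkerboard gain and loss of strength $\gamma$ on twelve sites, a vortex is stable for $|\gamma|<\sqrt3\sin(\pi/12)$, and this threshold is sharp. Stable vortices of arbitrarily large charge exist for open sets of gain--loss profiles. Six excited sites suffice for stability, whereas a four-site vortex is unstable for every nonzero profile on its cell.
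\end{abstract}

\section{Introduction}

Nonlinear lattices in which gain is balanced by loss support families of stationary states, much as conservative lattices do \cite{KYZ}. For $\pt$-symmetric chains, states of large amplitude were classified in \cite{KPT,PZK}. In two dimensions one can also look for vortices, which carry a circulating flow of power. Four-site plaquettes were studied in \cite{Li}. Stable $\pt$-symmetric vortices have been found numerically in finite rings \cite{Leykam}, in two coupled lattice layers \cite{Chen}, and on a star graph \cite{Akramov}.

For the square lattice, the analytical theory is due to Xu, Kevrekidis and Pelinovsky \cite{XKP}, who built on the conservative theory of \cite{PKF}. They constructed $\pt$-symmetric vortices on the elementary cell and found two sources of instability: a small real eigenvalue created by the excited sites, and unstable modes of the empty sites. None of their vortices is stable, and we know of no later proof of a stable vortex in this model with nonzero gain and loss. The aim of this work is to give such a proof.

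The model is the discrete nonlinear Schr\"odinger (dNLS) equation
\begin{equation}\label{dnls}
i\frac{d\psi_j}{dt}+(\Delta\psi)_j\pm|\psi_j|^2\psi_j=i\gamma_j\psi_j,\qquad j=(j_1,j_2)\in\Z^2 .
\end{equation}
Here $\Delta=A-4$, where $(A\psi)_j=\sum_{k\sim j}\psi_k$ is the sum over nearest neighbours. The profile $\{\gamma_j\}$ is real, bounded and odd under one of the two involutions of \cite{XKP}:
\[
\mbox{(S1)}\quad Pj=(1-j_1,j_2),\qquad\qquad \mbox{(S2)}\quad Pj=(1-j_1,1-j_2).
\]
The substitution $\psi_j(t)=|\epsilon|^{-1/2}u_j(\tau)e^{i(1/\epsilon-4)t}$ with $\tau=t/\epsilon$ gives
\begin{equation}\label{scaled}
i\frac{du_j}{d\tau}=(1-|u_j|^2)u_j-\epsilon(Au)_j+i\epsilon\gamma_ju_j ,
\end{equation}
where $\epsilon>0$ for the focusing sign and $\epsilon<0$ for the defocusing sign. The profile is kept fixed as $\epsilon\to0$, so that gain and loss remain comparable to the coupling.

We obtain the following results for small $\epsilon$ of either sign.
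\begin{itemize}
\item For a convex set of excited sites and localized gain and loss, linear stability on $\Z^2$ is equivalent to a sign condition on a finite matrix, under an explicit nondegeneracy condition (Theorem \ref{thm-criterion}). On rectangles with symmetry (S1), nondegeneracy holds for almost every profile (Corollary \ref{cor-generic}).
\item The checkerboard profile of \cite{XKP}, restricted to a cross of twelve sites, supports a vortex that is linearly stable up to the sharp threshold $|\gamma|=\sqrt3\sin(\pi/12)$. Every sufficiently weak and localized profile with symmetry (S1) also supports a stable vortex (Theorem \ref{thm-cross}).
\item Stable vortices of arbitrarily large charge exist (Theorem \ref{thm-ladder}). The smallest of them has six sites. This is optimal, because every nonzero profile on a single cell makes every vortex on that cell unstable (Theorem \ref{thm-cell}).
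\end{itemize}

There are two difficulties. First, \eqref{scaled} does not conserve energy, so the usual energy argument does not prevent unstable eigenvalues from leaving the continuous spectrum. We exclude them by a resolvent bound that is uniform over the whole band. This strategy was used in \cite{PS} for conservative one-dimensional solitons; in two dimensions one has to cancel logarithmic singularities at three thresholds. Second, the small eigenvalues of a vortex can be double at the leading order, and gain and loss may split them into complex quartets. We compute the next order, which decides the matter.

Section \ref{sec-exist} constructs the vortices. Section \ref{sec-small} deals with the eigenvalues created by the excited sites. Section \ref{sec-full} treats the continuous spectrum and proves the stability theorems. Section \ref{sec-concl} lists the questions that remain open.

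\section{Existence of $\pt$-symmetric vortices in the infinite lattice}
\label{sec-exist}

Stationary states of \eqref{scaled} solve
\begin{equation}\label{stat}
F_j:=(1-|\phi_j|^2)\phi_j-\epsilon(A\phi)_j+i\epsilon\gamma_j\phi_j=0,\qquad j\in\Z^2 ,
\end{equation}
and they are $\pt$-symmetric if $\phi_{Pj}=\bar\phi_j$. Let $S=PS$ be a finite nonempty set of excited sites, and let $S^*=\Z^2\setminus S$. The limiting configuration with phases $\theta\in\R^S$ is
\begin{equation}\label{limit}
\phi^{(0)}_j=e^{i\theta_j}\quad(j\in S),\qquad \phi^{(0)}_j=0\quad(j\in S^*).
\end{equation}

We call $\theta$ a \emph{vortex of charge $m\ge1$} on a closed contour in $S$ if the counterclockwise phase increments have representatives in $(0,\pi)$ modulo $2\pi$, and these add up to $2\pi m$. Power then flows in the same direction along every bond of the contour, which is the property stressed in \cite{Leykam}. The definition is stable under small changes of the phases. Negative charges are obtained from the symmetry $(\phi,\gamma)\mapsto(\bar\phi,-\gamma)$.

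Let $\rho$ be multiplication by $\langle j\rangle^{-4}$, where $\langle j\rangle=(1+|j|^2)^{1/2}$. For $j\in S$, define
\begin{align}
H_j(\theta)&=\gamma_j+\sum_k\sin(\theta_j-\theta_k),\nonumber\\
(\cM c)_j&=\sum_k\cos(\theta_j-\theta_k)(c_j-c_k),\label{HMQ}\\
(\cQ c)_j&=\gamma_jc_j+\sum_k\sin(\theta_j-\theta_k)c_k,\nonumber
\end{align}
where $k$ runs over the neighbours of $j$ in $S$. The system $H=0$ is the phase-locking system of a Kuramoto network \cite{DB}, and the symmetric matrix $\cM$ is its Jacobian. Constants belong to $\ker\cM$. If $\theta$ is $P$-odd, then
\begin{equation}\label{parity}
P\cM=\cM P,\qquad P\cQ=-\cQ P .
\end{equation}
The first lemma is the Lyapunov--Schmidt reduction of \cite{PKF,XKP}, written for a general set $S$ and in a weighted space.

\begin{lemma}\label{lem-exist}
Let $\theta$ be a $P$-odd root of $H$ at which $\cM$ is invertible on $P$-odd vectors. For small $\epsilon$, equation \eqref{stat} has a locally unique $\pt$-symmetric solution $\phi$ with $\|\rho^{-1}(\phi-\phi^{(0)})\|_{\ell^2}\le C|\epsilon|$.
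\end{lemma}

\begin{proof}
The map $F$ acts smoothly in the real Banach space of $\pt$-symmetric sequences with $\rho^{-1}\phi\in\ell^2$. On $S$, write $\phi_j=r_je^{i\vartheta_j}$ with $r$ even and $\vartheta$ odd under $P$. Consider first the equations $\re(e^{-i\vartheta_j}F_j)=0$ on $S$ and $F_j=0$ on $S^*$. At $\epsilon=0$, $r=1$, $\phi|_{S^*}=0$, their derivative in $(r,\phi|_{S^*})$ is ${\rm diag}(-2,1)$. Hence they determine $r=1+\cO(\epsilon)$ and $\phi|_{S^*}=\cO(\epsilon)$ as smooth functions of $(\vartheta,\epsilon)$. The remaining equations are $P$-odd and read
\[
\epsilon^{-1}\im(e^{-i\vartheta_j}F_j)=H_j(\vartheta)+\cO(\epsilon)=0 .
\]
The Implicit Function Theorem gives $\vartheta=\theta+\cO(\epsilon)$.
\end{proof}

\begin{remark}\label{rem-stagger}
Under {\rm(S1)}, the usual staggering map $\theta_j\mapsto(-1)^{j_1+j_2}\frac\pi2-\theta_j$ preserves oddness and replaces each increment $\alpha$ by $\pi-\alpha$. It leaves $H$ and $\cQ$ unchanged and replaces $\cM$ by $-\cM$. Charge $m$ on a contour with $2N$ bonds becomes charge $N-m$. In particular, charge one on a cell is preserved.
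\end{remark}

Both examples below have the symmetry (S1).

\subsection{The cross}\label{sub-cross}

Let $S=\{j:\ |j_1-\frac12|+|j_2-\frac12|\le2\}$, which consists of the cell $\{0,1\}^2$ and its eight neighbours. Label the sites by $n\in\Z/12\Z$ counterclockwise along the boundary contour, with $n=1,2,3$ at $(1,-1)$, $(1,0)$, $(2,0)$. Then $P$ acts as $n\mapsto1-n$. The bonds are $(n,n+1)$ for all $n$, together with the bonds $(n,n+3)$, $n=2,5,8,11$, of the central cell.

The checkerboard profile $\gamma_j=(-1)^{j_1+j_2}\gamma$ becomes $\gamma_n=(-1)^{n+1}\gamma$. Take the $P$-odd phases
\begin{equation}\label{cross-phase}
\theta_n=\frac\pi6\Big(n-\frac12\Big)+(-1)^n\frac\delta2,\qquad -5\le n\le6,\qquad|\delta|<\frac\pi3 .
\end{equation}
Modulo $2\pi$, their increments are
\begin{equation}\label{cross-incr}
\theta_{n+1}-\theta_n=\frac\pi6-(-1)^n\delta,\qquad \theta_{n+3}-\theta_n=\frac\pi2-(-1)^n\delta .
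\end{equation}
The contributions of the central bonds to $H_n$ cancel, and $H_n=(-1)^n(\sqrt3\sin\delta-\gamma)$. Therefore \eqref{cross-phase} is a root when
\begin{equation}\label{gamma-delta}
\gamma=\sqrt3\sin\delta ,
\end{equation}
which covers the range $|\gamma|<3/2$. This root is a vortex of charge one on the central cell, and also on the boundary contour if $|\delta|<\pi/6$.

\subsection{The ladder}\label{sub-ladder}

Let $m\ge1$, $N\ge3m$ and $S=\{0,1\}\times\{1,\dots,N\}$. Put $\theta_{(1,n)}=-\theta_{(0,n)}=t_n$, where, for a small $\eta>0$,
\begin{equation}\label{ladder-phase}
(t_{3l+1},t_{3l+2},t_{3l+3})=\Big(l\pi+\frac\pi4,\ l\pi+\frac{3\pi}4-\eta,\ l\pi+\frac{7\pi}8\Big),\qquad 0\le l<m .
\end{equation}
Choose any remaining values so that $t_{3m}<t_{3m+1}<\dots<t_N<m\pi$. The increments along the boundary contour are $2t_1$, $2\pi m-2t_N$, and each $t_{n+1}-t_n$ twice. They lie in $(0,\pi)$ and add up to $2\pi m$, so this is a vortex of charge $m$. It is a root of $H$ for the $P$-odd profile
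\begin{equation}\label{profile-map}
\gamma_j=\Gamma_j(\theta):=-\sum_k\sin(\theta_j-\theta_k),\qquad j\in S .
\end{equation}

\section{Stability of $\pt$-symmetric configurations on the excited set}
\label{sec-small}

A perturbation $v$ of $\phi$ and its conjugate $w$ satisfy the linearized equation $i\dot\xi=\cL\xi$, where $\xi=(v,w)\in\ell^2\oplus\ell^2$ and
\[
\cL=\begin{pmatrix}1-2|\phi|^2-\epsilon A+i\epsilon\gamma&-\phi^2\\ \bar\phi^2&-(1-2|\phi|^2-\epsilon A-i\epsilon\gamma)\end{pmatrix}.
\]
We write $\lambda$ for the spectral parameter of $-i\cL$. Gauge invariance gives the null vector $\xi_0=(i\phi,-i\bar\phi)$.

A state is \emph{unstable} if there is an eigenvalue with $\re\lambda>0$. It is \emph{linearly stable} if the whole spectrum is purely imaginary and, in addition,
\begin{equation}\label{bounded}
\sup_{\tau\in\R}\ {\rm dist}\big(e^{-i\tau\cL}\xi,\mathbb{C}\xi_0\big)\le C_\epsilon\|\xi\|\qquad\mbox{for all }\xi\in\ell^2\oplus\ell^2 .
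\end{equation}

\begin{remark}\label{rem-sym}
As noted in \cite{XKP}, the map $(v,w)\mapsto(\bar w,\bar v)$ makes the spectrum invariant under $\lambda\mapsto\bar\lambda$. For a $\pt$-symmetric state, the map $(v,w)\mapsto(P\bar v,P\bar w)$ gives invariance under $\lambda\mapsto-\bar\lambda$. Both maps preserve multiplicities.
\end{remark}

For small $\epsilon$, the spectrum lies near the three points $\lambda=0,\pm i$. We separate these parts by a standard device. Suppose that $\cL$ is written in blocks $\cL_{ab}$, $a,b\in\{1,2\}$, and that a bounded operator $Y$ solves
\begin{equation}\label{riccati}
\cL_{21}+\cL_{22}Y=Y(\cL_{11}+\cL_{12}Y).
\end{equation}
Then $\cL$ is similar to an upper triangular operator with diagonal blocks $\cL_{11}+\cL_{12}Y$ and $\cL_{22}-Y\cL_{12}$. If these have disjoint spectra, the first block represents $\cL$ on the corresponding spectral subspace.

\begin{lemma}\label{lem-reduce}
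Let $\phi$ be solutions of \eqref{stat}, not necessarily symmetric, that converge in $\ell^2$ to \eqref{limit} as $\epsilon\to0$. Then $H(\theta)=0$. Put $\kappa=|\epsilon|^{1/2}$ and $s={\rm sign}\,\epsilon$. For small $\epsilon\neq0$, the part of $-i\cL$ with spectrum in $|\lambda|<1/2$ is similar to the matrix
\begin{equation}\label{reduced}
\kappa\left[\begin{pmatrix}0&s\cM\\2&0\end{pmatrix}+s\kappa\begin{pmatrix}\cQ&0\\0&\cQ\end{pmatrix}+\cO(\kappa^2)\right]
\end{equation}
of size $2|S|$, where $\cM$ and $\cQ$ are evaluated at $\vartheta=\arg\phi|_S$.
\end{lemma}

\begin{proof}
On $S^*$ we have $|\phi_j|^2\le1/2$, so \eqref{stat} gives $\|\phi\|_{\ell^2(S^*)}=\cO(\epsilon)$. On $S$, with $\phi_j=r_je^{i\vartheta_j}$, it gives
\[
1-r_j^2=\epsilon\sum_k\cos(\vartheta_j-\vartheta_k)+\cO(\epsilon^2),\qquad H(\vartheta)=\cO(\epsilon).
\]
In particular, $H(\theta)=0$.

Let the first block consist of the components on $S$, written as $v_j=e^{i\vartheta_j}(a_j+ib_j)$ and $w_j=e^{-i\vartheta_j}(a_j-ib_j)$. The evolution generated by $-i\cL_{11}$ is
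\begin{align*}
\dot a_j&=\epsilon(\cQ a)_j+(1-r_j^2)b_j-\epsilon\sum_k\cos(\vartheta_j-\vartheta_k)b_k,\\
\dot b_j&=\epsilon(\cQ b)_j+(3r_j^2-1)a_j+\epsilon\sum_k\cos(\vartheta_j-\vartheta_k)a_k,
\end{align*}
so that
\[
-i\cL_{11}=\begin{pmatrix}\epsilon\cQ&\epsilon\cM+\cO(\epsilon^2)\\2+\cO(\epsilon)&\epsilon\cQ\end{pmatrix}.
\]
The blocks $\cL_{12}$ and $\cL_{21}$ are $\cO(\epsilon)$. At $\epsilon=0$, the block $\cL_{11}$ is nilpotent and $\cL_{22}={\rm diag}(1,-1)$, hence $Y\mapsto\cL_{22}Y-Y\cL_{11}$ is invertible. By the contraction principle, \eqref{riccati} has a solution $Y=\cO(\epsilon)$, and then $\cL_{12}Y=\cO(\epsilon^2)$. Replacing $a$ by $\kappa a$ yields \eqref{reduced}.
\end{proof}

For an eigenvalue $\mu$ of $\cM$, let $\cQ_\mu$ be the orthogonal compression of $\cQ$ to $\ker(\cM-\mu)$. The leading term in the next lemma was obtained in \cite{PKF,XKP}. For conservative contours, the correction also goes back to \cite{PKF}.

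\begin{lemma}\label{lem-split}
For the solution of Lemma \ref{lem-exist}, let $\mu\ne0$ be an eigenvalue of $\cM$ of multiplicity $d$, and let $\beta_1,\dots,\beta_d$ be the eigenvalues of $\cQ_\mu$. Then $-i\cL$ has the $2d$ eigenvalues
\begin{equation}\label{split}
\lambda=\pm\sqrt{2\epsilon\mu}+\epsilon\beta_l+o(\epsilon),\qquad 1\le l\le d .
\end{equation}
\end{lemma}

\begin{proof}
Since $\vartheta=\theta+\cO(\kappa^2)$, we may evaluate \eqref{reduced} at $\theta$. Each number $\nu=\pm\sqrt{2s\mu}$ is a semisimple eigenvalue of the leading matrix. If $\{c^l\}$ is a real orthonormal basis of $\ker(\cM-\mu)$, then $(\nu c^l/2,\,c^l)$ and $(c^l/\nu,\,c^l/2)$ are dual bases of right and left eigenvectors. In these bases, ${\rm diag}(\cQ,\cQ)$ compresses to $\cQ_\mu$. First-order perturbation theory for a semisimple eigenvalue \cite[Section II.5.4]{KatoBook} gives $\lambda=\kappa(\nu+s\kappa\beta_l+o(\kappa))$.
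\end{proof}

We call a $P$-odd root of $H$ \emph{nondegenerate} if $\ker\cM$ consists of the constants and, for each eigenvalue $\mu\ne0$ of $\cM$, the eigenvalues of $\cQ_\mu$ are simple and purely imaginary. By \eqref{parity}, $\cQ_\mu$ has zero trace. Hence every root at which $\cM$ has simple spectrum is nondegenerate. Lemma \ref{lem-exist} applies to all nondegenerate roots.

\begin{corollary}\label{cor-small}
Let $\theta$ be nondegenerate and $\epsilon\cM\le0$. For small $\epsilon\ne0$, the spectrum in $|\lambda|<1/2$ consists of $2|S|-2$ simple nonzero imaginary eigenvalues and the eigenvalue $0$ of algebraic multiplicity two.
\end{corollary}

\begin{proof}
The points $\pm\sqrt{2\epsilon\mu}+\epsilon\beta_l$ are imaginary. For a small fixed $c>0$, the discs of radius $c|\epsilon|$ about them are disjoint, and each contains exactly one eigenvalue. This eigenvalue is imaginary by the symmetry $\lambda\mapsto-\bar\lambda$. The two remaining eigenvalues are $o(\kappa)$, and one of them is $0$. The other is then fixed by both reflections of Remark \ref{rem-sym}, so it is also $0$.
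\end{proof}

\subsection{The elementary cell}

The instability found in \cite{XKP} cannot be removed by changing the profile.

\begin{theorem}\label{thm-cell}
Let $S$ be one cell, and let $\{\gamma_j\}$ be any bounded profile that does not vanish identically on $S$. Every family of solutions of \eqref{stat} that converges in $\ell^2$ to a vortex \eqref{limit} on $S$ is unstable for small $\epsilon\ne0$.
\end{theorem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_4\in(0,\pi)$ be the increments, whose sum is $2\pi$. We have $\langle c,\cM c\rangle=\sum_ld_l^2\cos\alpha_l$, where the increments $d_l$ of the real vector $c$ are arbitrary numbers with zero sum.

Suppose that $\cM$ is semidefinite. Then the numbers $\cos\alpha_l+\cos\alpha_{l'}$, $l\ne l'$, are all nonnegative or all nonpositive. Each has the sign of $\pi-\alpha_l-\alpha_{l'}$, and this sign is reversed for the complementary pair. Hence $\alpha_l+\alpha_{l'}=\pi$ for all pairs, and every $\alpha_l$ equals $\pi/2$. Now $H(\theta)=0$ forces $\gamma_j=0$ on $S$, a contradiction.

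Thus $\cM$ has eigenvalues of both signs. For either $s$, the leading matrix in \eqref{reduced} has a pair of nonzero real eigenvalues, and the instability follows by continuity.
\end{proof}

\begin{remark}
Lemma \ref{lem-split} also proves the oscillatory instability of the soliton branch {\rm(1-3-b)}, which was observed numerically in \cite{XKP}. Around the cell, this branch has $\theta=(\theta_1,-\theta_1,\theta_1,-\theta_1)$ and profile $(\gamma,-\gamma,\gamma,-\gamma)$. The double eigenvalue $\mu=2\cos2\theta_1<0$ has the eigenvectors $(1,0,-1,0)$ and $(0,1,0,-1)$, on which $\cQ$ acts as $\gamma$ and $-\gamma$. Hence $\re\lambda=\pm\epsilon\gamma+o(\epsilon)$ for $\epsilon>0$.
\end{remark}

\subsection{The cross}

\begin{proposition}\label{prop-cross}
Consider the root \eqref{cross-phase}, \eqref{gamma-delta}. If $|\delta|<\pi/12$, it is nondegenerate and $\cM\ge0$. If $\pi/12<|\delta|<\pi/3$, then $\ker\cM$ consists of the constants and $\cM$ has a negative eigenvalue.
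\end{proposition}

\begin{proof}
Put $\alpha_\pm=\frac\pi6\pm\delta$, $p=\cos\alpha_+>0$ and $q=\cos\alpha_->0$, so that $q-p=\sin\delta$. By \eqref{cross-incr}, the bond $(n,n+1)$ has weight $q$ in $\cM$ for even $n$ and weight $p$ for odd $n$. The central bond $(n,n+3)$ has weight $(-1)^n(q-p)$. Both $\cM$ and $\cQ$ commute with the shift $n\mapsto n+6$, so we treat its two eigenspaces separately.

\emph{Vectors with $c_{n+6}=c_n$.} Here $c_{n+3}=c_{n-3}$, and the central bonds cancel in both $\cM$ and $\cQ$. We can therefore decompose further by $c_{n+2}=\omega c_n$, $\omega^3=1$. In the coordinates $(c_0,c_1)$,
\[
\cM=\begin{pmatrix}p+q&-\bar\zeta\\-\zeta&p+q\end{pmatrix},\qquad
\cQ=\begin{pmatrix}-\gamma&-\bar\chi\\ \chi&\gamma\end{pmatrix},
\]
where $\zeta=q+p\omega$ and $\chi=\sin\alpha_--\omega\sin\alpha_+$. The value $\omega=1$ gives the eigenvalues $0$ and $2(p+q)$. The values $\omega=e^{2\pi i/3}$ and $\omega=e^{-2\pi i/3}$ give the same two positive eigenvalues
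\begin{equation}\label{double}
p+q\mp|\zeta|=p+q\mp\sqrt{p^2-pq+q^2},
\end{equation}
with the eigenvectors $c=(1,\pm\zeta/|\zeta|)/\sqrt2$. For these eigenvectors,
\[
\langle c,\cQ c\rangle=\mp\frac{i\im(\bar\chi\zeta)}{|\zeta|}=\mp\frac{i\sin(\alpha_++\alpha_-)\im\omega}{|\zeta|}.
\]
Since $\cQ$ does not couple different values of $\omega$, its compression to each double eigenspace \eqref{double} has the two eigenvalues $\pm3i/(4|\zeta|)$.

\emph{Vectors with $c_{n+6}=-c_n$.} On the $P$-odd vectors of this type, in the coordinates $(c_1,c_2,c_3)$, the matrix $\cM$ acts as
\[
\cN(p,q)=\begin{pmatrix}p+2q&-p&0\\-p&3p-q&-q\\0&-q&q\end{pmatrix}.
\]
On the $P$-even ones, in the coordinates $(c_3,c_2,c_1)$, it acts as $\cN(q,p)$. The characteristic polynomial of $\cN(p,q)$ is
\[
f_{p,q}(\mu)=\mu^3-(4p+2q)\mu^2+(2p^2+9pq-2q^2)\mu-2q(p^2+2pq-2q^2).
\]
Since $p^2+2pq-2q^2=\frac32\cos(\frac\pi3+2\delta)$, we obtain
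\begin{equation}\label{dets}
\det\cN(p,q)=3q\cos\Big(\frac\pi3+2\delta\Big),\qquad \det\cN(q,p)=3p\cos\Big(\frac\pi3-2\delta\Big).
\end{equation}
Therefore $\ker\cM$ consists of the constants unless $|\delta|=\pi/12$. For $|\delta|>\pi/12$, one of the determinants is negative. At $\delta=0$ all weights are nonnegative, so $\cM\ge0$ for $|\delta|<\pi/12$ by continuity.

\emph{Nondegeneracy for $0<|\delta|<\pi/12$.} Each of the two irreducible tridiagonal matrices has simple spectrum. They have no common eigenvalue, because
\[
f_{p,q}(\mu)-f_{q,p}(\mu)=2(q-p)\big[(\mu-p-q)^2+p^2-pq+q^2\big]\ne0 .
\]
Neither has the eigenvalue $2(p+q)$, because $f_{p,q}(2p+2q)=\det\cN(q,p)\ne0$, and likewise with $p$ and $q$ interchanged. Thus the only multiple eigenvalues of $\cM$ are those in \eqref{double}. If one of them coincides with an eigenvalue of $\cN(p,q)$ or $\cN(q,p)$, then $\cQ_\mu$ acquires a decoupled $1\times1$ block, which is zero by \eqref{parity}. In every case, the eigenvalues of $\cQ_\mu$ are simple and imaginary.

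\emph{Nondegeneracy for $\delta=0$.} Now $\cM$ is a multiple of the Laplacian of the $12$-cycle. Its multiple eigenvalues are double, and their eigenspaces are spanned by $c_n=e^{i\pi ln/6}/\sqrt{12}$ and $\bar c_n$, $1\le l\le5$. The matrix $\cQ$ is real and antisymmetric, and
\[
i\langle c,\cQ c\rangle=\sin\frac{\pi l}6+\frac23\sin\frac{\pi l}2\in\Big\{\frac76,\ \frac{\sqrt3}2,\ \frac13\Big\}.
\]
Hence each of these five matrices $\cQ_\mu$ has two distinct imaginary eigenvalues.
\end{proof}

\subsection{Rectangles and ladders}

\begin{proposition}\label{prop-generic}
Let $S$ be a rectangle with the symmetry {\rm(S1)}. The set $\mathcal{Z}$ of $P$-odd phases for which $\cM$ has a multiple eigenvalue is closed and has measure zero.
\end{proposition}

\begin{proof}
The discriminant of the characteristic polynomial of $\cM$ is real analytic in $\theta$, so it suffices to find one point outside $\mathcal{Z}$. For $\theta_j=t(j_1-\frac12)$, the eigenvalues of $\cM$ are $\mu_a\cos t+\mu'_b$, where $\{\mu_a\}$ and $\{\mu'_b\}$ are the simple spectra of two path Laplacians. These sums are distinct for all but finitely many values of $\cos t$.
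\end{proof}

\begin{proposition}\label{prop-ladder}
For the phases of Section \ref{sub-ladder} with small $\eta>0$, we have $\cM\ge0$, and $\ker\cM$ consists of the constants.
\end{proposition}

\begin{proof}
Let $c$ be a real vector of definite parity, with values $c_n$ on the right column. If $c$ is $P$-even, then
\[
\tfrac12\langle c,\cM c\rangle=\sum_{n=1}^{N-1}\cos(t_{n+1}-t_n)(c_{n+1}-c_n)^2 ,
\]
and all coefficients are positive. If $c$ is $P$-odd, one must add $2\sum_n\cos(2t_n)c_n^2$. The only negative terms are then $-2\sin(2\eta)c_{3l+2}^2$ with $0\le l<m$. For small $\eta$, each is bounded in modulus by one half of
\[
\cos\big(\tfrac\pi8+\eta\big)(c_{3l+3}-c_{3l+2})^2+\sqrt2\,c_{3l+3}^2 ,
\]
and these terms are present in the sum. So the form is nonnegative. It vanishes only if $c_n$ is constant and $c_3=0$, that is, if $c=0$.
\end{proof}

\section{Stability of $\pt$-symmetric configurations in the infinite lattice}
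\label{sec-full}

It remains to control the spectrum near $\lambda=\pm i$. Let $A_*$ be the compression of $A$ to $\ell^2(S^*)$, which amounts to Dirichlet conditions on $S$. Let $\partial S$ be the set of sites of $S$ that have a neighbour in $S^*$.

We call $S$ \emph{admissible} if it contains every lattice point of its convex hull and $j_1+j_2$ takes both parities on $\partial S$. The second condition is automatic under (S1), because that reflection changes the parity. The cell, the cross and all rectangles with symmetry (S1) are admissible.

We begin with the free resolvent $G_z=(A-z)^{-1}$, whose kernel is denoted by $G_z(j-k)$. Its logarithmic singularities are well known \cite{KKV}, and we derive the form needed here. Put
\[
\Lambda(z)=\int_1^\infty e^{izt}\,\frac{dt}t .
\]
This exponential integral is continuous for $\im z\ge0$, $z\ne0$, and $\Lambda(z)=-\log|z|+\cO(1)$ as $z\to0$.

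\begin{proposition}\label{prop-green}
For $\im z\ge0$ and $z\notin[-4,4]$,
\[
G_z(j)=\frac{-\Lambda(z-4)+i\Lambda(z)\big[(-1)^{j_1}+(-1)^{j_2}\big]+\Lambda(z+4)(-1)^{j_1+j_2}}{4\pi}+\widetilde G_z(j),
\]
where $\widetilde G_z(j)$ is continuous in the closed upper half-plane and $|\widetilde G_z(j)|\le C\langle j\rangle^2$ there.
\end{proposition}

\begin{proof}
Let $K_n(t)=(-i)^nJ_n(2t)=K_{-n}(t)$, where $J_n$ is the Bessel function. For $\im z>0$,
\[
G_z(j)=i\int_0^\infty e^{izt}K_{j_1}(t)K_{j_2}(t)\,dt .
\]
We use the bounds $|J_n(t)|\le\min(1,t^{-1/3})$, which hold for all $n\ge0$ and $t>0$ \cite{Landau}. The recurrence relation gives $K_n-K_{n+2}=(-i)^n(n+1)t^{-1}J_{n+1}(2t)$. Hence $K_n$ differs from $K_0$ or $K_1$, according to the parity of $n$, by $\cO(n^2t^{-4/3})$. The classical asymptotics of $J_0$ and $J_1$ give
\[
\tfrac12(K_0\pm K_1)=(4\pi t)^{-1/2}e^{\mp i(2t-\pi/4)}+\cO(t^{-3/2}).
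\]
Consequently, for $t\ge1$,
\[
K_{j_1}K_{j_2}=\frac{ie^{-4it}+(-1)^{j_1}+(-1)^{j_2}-i(-1)^{j_1+j_2}e^{4it}}{4\pi t}+\cO\big(\langle j\rangle^2t^{-5/3}\big).
\]
The remainder is integrable, and the assertion follows by dominated convergence.
\end{proof}

The next lemma shows that an admissible set removes all three singularities and creates no new ones. Away from the thresholds, the exterior problem for rectangles was treated in \cite{IM2}, and the division step below is the idea behind the discrete Rellich theorem \cite{IM1}. For potentials, regularity of the thresholds is a hypothesis in \cite{KKV} and one of the possible cases in \cite{CHY}. For $A_*$ we have to verify it.

\begin{lemma}\label{lem-resolvent}
If $S$ is admissible, then $C_S:=\sup_{z\notin\R}\|\rho(A_*-z)^{-1}\rho\|<\infty$.
\end{lemma}

\begin{proof}
By conjugation and compactness, it suffices to prove the bound for $\im z>0$ near each $E\in[-4,4]$. Let $X$ be the matrix, with rows indexed by $\Z^2$, whose columns are
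\[
1\ \ \mbox{if }E=4,\qquad (-1)^{j_1+j_2}\ \ \mbox{if }E=-4,\qquad (-1)^{j_1}\mbox{ and }(-1)^{j_2}\ \ \mbox{if }E=0 .
\]
For other values of $E$, all terms involving $X$ or $a$ below are omitted. By Proposition \ref{prop-green},
\[
G_z=G^r_z+g(z)XX^T ,
\]
where the scalar $1/g(z)$ tends to $0$ as $z\to E$. The kernel of $G_z^r$ is continuous at $z=E$ and is bounded nearby by $C\langle j\rangle^2\langle k\rangle^2$.

Let $e_k$ be the unit vector at $k\in S^*$, and extend $u=(A_*-z)^{-1}e_k$ by zero to $S$. Then $(A-z)u=e_k+h$ with $h$ supported in $S$. Therefore
\begin{equation}\label{u-rep}
u=G_z^r(e_k+h)+Xa,\qquad a=g(z)X^T(e_k+h).
\end{equation}
The pair $(h,a)$ solves the finite square system
\begin{equation}\label{bordered}
(G_z^rh+Xa)|_S=-(G_z^re_k)|_S,\qquad X^Th-\frac a{g(z)}=-X^Te_k ,
\end{equation}
whose matrix is continuous at $z=E$. If the limiting matrix is invertible, then $|h|+|a|\le C\langle k\rangle^2$ for $z$ near $E$. By \eqref{u-rep}, $|u_j|\le C\langle j\rangle^2\langle k\rangle^2$, which bounds the Hilbert--Schmidt norm of $\rho(A_*-z)^{-1}\rho$.

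To prove invertibility, suppose that
\begin{equation}\label{kernel}
(G_E^rh+Xa)|_S=0,\qquad X^Th=0 .
\end{equation}
Then $G_zh=G_z^rh$. Since $X$ is real, $\langle h,Xa\rangle=0$, and so
\begin{equation}\label{form-zero}
\langle h,G_zh\rangle\to0\qquad\mbox{as }z\to E .
\end{equation}

If $E=\pm4$, let $z\to E$ through real values with $|z|>4$. The operator $G_z$ is then definite, and $|\langle h,G_zh\rangle|\ge\|h\|^2/(|z|+4)$. Hence $h=0$, and \eqref{kernel} gives $a=0$.

Now let $|E|<4$. Introduce the Laurent polynomials
\[
\hat h=\sum_jh_jw_1^{j_1}w_2^{j_2},\qquad D=w_1+w_1^{-1}+w_2+w_2^{-1}-E .
\]
With $w_l=e^{ix_l}$, we have
\[
\im\langle h,G_{E+iy}h\rangle=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\frac{y\,|\hat h|^2}{D^2+y^2}\,dx .
\]
Near a point where $D=0$ and $\sin x_1\ne0$, the pair $(D,x_2)$ is a system of coordinates. If $\hat h$ did not vanish at such a point, the integral would have a positive lower limit as $y\downarrow0$, contrary to \eqref{form-zero}.

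Division with respect to $w_1$ gives $\hat h=D\hat f+R_0(w_2)+w_1R_1(w_2)$, where $\hat f$, $R_0$ and $R_1$ are Laurent polynomials. On the nonempty open set of $x_2$ where $|E-2\cos x_2|<2$, the equation $D=0$ has two distinct roots $w_1=e^{\pm ix_1}$, and $\hat h$ vanishes at both. Hence $R_0$ and $R_1$ vanish on an arc, and so identically. This means that $h=(A-E)f$ with $f$ finitely supported.

The Newton polygon of a product is the Minkowski sum of the Newton polygons of its factors. Therefore every site in the support of $f$, together with its four neighbours, lies in the convex hull of $S$. By admissibility, $f$ is supported in $S\setminus\partial S$.

Since the kernel of $G_z$ grows at most logarithmically in $z$, we have $G_zh=f+(z-E)G_zf\to f$ pointwise. Thus \eqref{kernel} reads $f+Xa=0$ on $S$. If $E=0$, it follows that $a_1+(-1)^{j_1+j_2}a_2=0$ on $\partial S$, and $a=0$ because both parities occur. In all cases $f=0$, and hence $h=0$.
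\end{proof}

We use the following case of Kato's theorem on smooth perturbations \cite[Theorem 1.5]{Kato}. If $T$ and $\rho$ are bounded self-adjoint operators, and $B$ is a bounded operator with $\|B\|\sup_{z\notin\R}\|\rho(T-z)^{-1}\rho\|<1$, then $T+\rho B\rho$ is similar to $T$. The operator $B$ need not be self-adjoint.

\begin{lemma}\label{lem-band}
Let $S$ be admissible and assume that
\begin{equation}\label{exterior}
\sup_{j\in S^*}\langle j\rangle^8|\gamma_j|<1/C_S .
\end{equation}
For the solution of Lemma \ref{lem-exist} and small $\epsilon\ne0$, the parts of $\cL$ with spectrum near $\pm1$ are similar to the self-adjoint operators $\pm(1-\epsilon A_*)$.
\end{lemma}

\begin{proof}
By Remark \ref{rem-sym}, it suffices to consider the upper sign. Let the first block consist of $v|_{S^*}$, and the second of $(v|_S,w)$. Then
\[
\cL_{11}=1-\epsilon A_*+i\epsilon\gamma-2|\phi|^2 .
\]
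The off-diagonal blocks contain only the bonds between $S$ and $S^*$, with a factor $\epsilon$, and multiplication by $\phi^2$ or $\bar\phi^2$ on $S^*$. Lemma \ref{lem-exist} gives $|\phi_j|\le C|\epsilon|\langle j\rangle^{-4}$ on $S^*$. Hence the operators
\[
\cL_{21}\rho^{-1},\qquad\rho^{-1}\cL_{12},\qquad\rho(\cL_{11}-1)\rho^{-1}
\]
have norms $\cO(\epsilon)$. The limiting spectrum of $\cL_{22}$ is $\{0,-1\}$, so $(\cL_{22}-1)^{-1}$ is uniformly bounded. For $Y=W\rho$, equation \eqref{riccati} becomes
\[
W=(\cL_{22}-1)^{-1}\big[-\cL_{21}\rho^{-1}+W\rho(\cL_{11}-1)\rho^{-1}+W\rho\cL_{12}W\big],
\]
which has a solution $W=\cO(\epsilon)$ by the contraction principle. The part of $\cL$ near $1$ is therefore similar to
\[
\cL_{11}+\cL_{12}W\rho=1-\epsilon(A_*+\rho B\rho),\qquad\|B\|\le\sup_{j\in S^*}\langle j\rangle^8|\gamma_j|+\cO(\epsilon).
\]
Lemma \ref{lem-resolvent}, condition \eqref{exterior} and Kato's theorem complete the proof.
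\end{proof}

Condition \eqref{exterior} places no restriction on the gain and loss inside $S$. We can now state the stability criterion.

\begin{theorem}\label{thm-criterion}
Let $S$ be admissible, let the $P$-odd profile satisfy \eqref{exterior}, and let $\theta$ be a nondegenerate root of $H$. For all small $\epsilon\ne0$, the state of Lemma \ref{lem-exist} is linearly stable on $\Z^2$ if $\epsilon\cM\le0$, and it is unstable otherwise.
\end{theorem}

\begin{proof}
If $\epsilon\mu>0$ for an eigenvalue $\mu$ of $\cM$, the state is unstable by \eqref{split}. Let $\epsilon\cM\le0$, and split $\ell^2\oplus\ell^2$ into spectral subspaces. By Lemma \ref{lem-band} and Corollary \ref{cor-small}, the spectrum of $-i\cL$ is imaginary, and $e^{-i\tau\cL}$ is uniformly bounded on the spectral complement of the generalized kernel. On the two-dimensional generalized kernel, $\cL$ is nilpotent and annihilates $\xi_0$, so its range lies in $\mathbb{C}\xi_0$. There $e^{-i\tau\cL}\xi-\xi\in\mathbb{C}\xi_0$, which proves \eqref{bounded}.
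\end{proof}

\begin{corollary}\label{cor-generic}
Let $S$ be a rectangle with the symmetry {\rm(S1)}. For every $P$-odd profile supported in $S$, outside a closed set of measure zero, $H$ has finitely many $P$-odd roots modulo $2\pi$, and Theorem \ref{thm-criterion} decides the stability of each of them.
\end{corollary}

\begin{proof}
The map $\Gamma$ in \eqref{profile-map} is smooth and periodic, and it acts between spaces of equal dimension. By Proposition \ref{prop-generic}, $\Gamma(\mathcal{Z})$ is compact and has measure zero. For any other profile, $\cM$ has simple spectrum at every root. So the roots are nondegenerate and isolated in a compact torus.
\end{proof}

We now return to the vortices of Section \ref{sec-exist}.

\begin{theorem}\label{thm-cross}
Let $S$ be the cross, let $P$ be given by {\rm(S1)}, and put
\[
\gamma_*=\sqrt3\,\sin\frac\pi{12}=\frac{3\sqrt2-\sqrt6}4 .
\]
\begin{itemize}
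\item[(a)] Let $\gamma_j=(-1)^{j_1+j_2}\gamma$ on $S$ and $\gamma_j=0$ on $S^*$, where $|\gamma|<3/2$ and $|\gamma|\ne\gamma_*$. For small $\epsilon\ne0$, the phases \eqref{cross-phase}, staggered if $\epsilon>0$, continue to a $\pt$-symmetric vortex with charge one on the central cell. This vortex is linearly stable if $|\gamma|<\gamma_*$ and unstable if $|\gamma|>\gamma_*$.
\item[(b)] There is $\eta_0>0$ such that every $P$-odd profile with $|\gamma_j|\le\eta_0\langle j\rangle^{-8}$ on $\Z^2$ supports, for all small $\epsilon\ne0$, a linearly stable $\pt$-symmetric vortex with charge one on the central cell.
\end{itemize}
\end{theorem}

\begin{proof}
By Remark \ref{rem-stagger}, it suffices to consider $\epsilon<0$. Part (a) follows from \eqref{gamma-delta} and Proposition \ref{prop-cross}. Indeed, Lemma \ref{lem-exist} gives existence, Theorem \ref{thm-criterion} gives stability, and Lemma \ref{lem-split} gives instability.

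For part (b), the Implicit Function Theorem continues the root with $\delta=0$ to all small $P$-odd profiles on $S$. The matrix $\cM$ remains nonnegative, its kernel remains one-dimensional, and its eigenvalues have multiplicity at most two. If $\mu$ is double, its eigenspace is close to one of the five double eigenspaces at $\delta=0$. The real $2\times2$ matrix $\cQ_\mu$ then has positive determinant by continuity, and zero trace by \eqref{parity}. Its eigenvalues are thus distinct and imaginary. The root is nondegenerate, and Theorem \ref{thm-criterion} applies once $\eta_0<1/C_S$.
\end{proof}

On the boundary contour of the cross, these stable vortices have charge one for $\epsilon<0$ and charge five for $\epsilon>0$. Since both signs of $\gamma$ are allowed, the same profile supports stable vortices with both directions of circulation.

\begin{theorem}\label{thm-ladder}
Let $m\ge1$ and $N\ge3m$. Among the profiles with symmetry {\rm(S1)} that are supported on the ladder $\{0,1\}\times\{1,\dots,N\}$, there is a nonempty open set such that each of its members supports a linearly stable $\pt$-symmetric vortex for all small $\epsilon\ne0$. The charge on the boundary contour is $m$ if $\epsilon<0$, and $N-m$ if $\epsilon>0$.
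\end{theorem}

\begin{proof}
Let $U$ be the set of $P$-odd vortices of charge $m$ on the boundary contour at which $\cM$ is nonnegative and has simple spectrum. This set is open, and it is nonempty by Propositions \ref{prop-generic} and \ref{prop-ladder}. On $U$, the Jacobian $-\cM$ of $\Gamma$ is invertible on $P$-odd vectors. Hence $\Gamma(U)$ is open. For profiles in $\Gamma(U)$, apply Theorem \ref{thm-criterion}, after staggering if $\epsilon>0$.
\end{proof}

\begin{remark}
The case $m=1$, $N=3$ gives a stable vortex on six sites. Since $P$ has no fixed sites, $|S|$ is even, and a smaller set containing a closed contour is a single cell. By Theorem \ref{thm-cell}, six is therefore the least number of excited sites of a stable vortex with fixed nonzero gain and loss on $S$.
\end{remark}

\begin{remark}
The checkerboard in Theorem \ref{thm-cross} cannot be extended to all of $\Z^2$. As observed in \cite{XKP}, the operator $\Sigma=(-1)^{j_1+j_2}$ anticommutes with $A$, so that $(A-i\gamma\Sigma)^2=A^2-\gamma^2$. For $\gamma\ne0$, the essential spectrum of every localized state then leaves the imaginary axis.
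\end{remark}

\section{Conclusion}
\label{sec-concl}

The $\pt$-symmetric dNLS equation on the square lattice has linearly stable vortices, with gain and loss of the same order as the coupling. The two instabilities found in \cite{XKP} are avoided by exciting more than one cell and by localizing the gain and loss. For admissible sets and nondegenerate roots, the stability problem on $\Z^2$ reduces to the finite matrices $\cM$ and $\cQ$, and for the cross it has been solved in closed form.

The results concern the linearized evolution at small $\epsilon$. They give neither nonlinear stability nor an explicit range of $\epsilon$. Excited sets with holes are not covered, because the modes inside a hole become embedded eigenvalues of $A_*$. Finite truncations of the lattice also need a separate analysis, since the band is then replaced by eigenvalues that may be multiple.

\end{document}
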